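\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\K{\mathbb K}
\def\HH{\mathfrak H}
\def\y{\mathbf y}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Homogenization of L\'evy-type operators: the optimal estimate}}
\centerline{\textbf{with correctors and a convergent expansion of the resolvent}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\smallskip

Let $0<\alpha<2$, and let $\A_\eps$ be the self-adjoint operator in $L_2(\R^d)$ given formally by
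$$
(\A_\eps u)(x)=\int_{\R^d}\mu(x/\eps,y/\eps)\,\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}\,dy .
$$
The coefficient $\mu$ is measurable, symmetric, periodic in each variable, and lies between two positive constants. For $1<\alpha<2$, Piatnitski, Sloushch, Suslina and Zhizhina approximated $(\A_\eps+I)^{-1}$ in the operator norm with error $O(\eps)$. Using the same cell problems, we reduce the error to $O(\eps^\alpha)$. One form of this estimate is uniform in $\alpha$. We prove that the order $\eps^\alpha$ is optimal for every nonconstant $\mu$ and every $0<\alpha<2$: no finite sum of two-scale correctors does better. After adding rescaled copies of certain fixed periodic operators, we obtain for all $0<\alpha<2$ a norm-convergent expansion of the resolvent in powers of $\eps$, $\eps^\alpha$ and $\eps^{2-\alpha}$. It gives approximations of every order, in $L_2$ and in the energy norm.

\section*{Introduction}

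This paper concerns operator norm approximations of the resolvent of a L\'evy-type operator with a rapidly oscillating coefficient. We find the best precision that correctors can provide, and we describe the whole of the remaining error by a convergent series.

\subsection{Problem setup. Main results}

Let $d\ge1$, $0<\alpha<2$, $\gamma=\alpha/2$ and $\Omega=[0,1)^d$. Throughout the paper, $\mu$ is a measurable function such that
\begin{equation}\label{mu}
0<\mu_-\le\mu(x,y)=\mu(y,x)\le\mu_+<\infty,\qquad \mu(x+n,y+n')=\mu(x,y),\quad n,n'\in\Z^d .
\end{equation}
The operator $\A_\eps$, $\eps>0$, is defined by the closed form
$$
\frac12\int_{\R^d}\int_{\R^d}\mu(x/\eps,y/\eps)\,\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad u\in H^\gamma(\R^d).
$$
We put
$$
\mu^0=\int_\Omega\int_\Omega\mu\,dx\,dy,\qquad
c_0=\frac{\pi^{d/2}|\Gamma(-\gamma)|}{2^\alpha\,\Gamma(d/2+\gamma)},\qquad
\kappa=\mu^0c_0,\qquad \ell=\frac{\mu_+}{\mu_-}.
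$$
The effective operator is $\A^0=\kappa(-\Delta)^\gamma$.

Kassmann, Piatnitski and Zhizhina \cite{KPZ} proved that $(\A_\eps+I)^{-1}$ converges strongly to $(\A^0+I)^{-1}$. Piatnitski, Sloushch, Suslina and Zhizhina \cite{P1} proved convergence in norm. Their rates are $\eps^\alpha$ for $\alpha<1$, $\eps(1+|\ln\eps|)^2$ for $\alpha=1$, and $\eps^{2-\alpha}$ for $\alpha>1$. For $1<\alpha<2$ the same authors introduced in \cite{P2} the correctors
\begin{equation}\label{Km}
\K_m=(\operatorname{div}g^0\nabla)^m(\A^0+I)^{-m-1},\qquad m=0,1,\dots
\end{equation}
The matrix $g^0$ is built from the solutions $v=(v_1,\dots,v_d)$ of $d$ cell problems; see \eqref{cell} and \eqref{g0} below. Their main result \cite[Theorem 5.2]{P2} is that, for $N(2-\alpha)<1$,
\begin{equation}\label{old}
\Bigl\|(\A_\eps+I)^{-1}-\sum_{m=0}^N\eps^{m(2-\alpha)}\K_m\Bigr\|\le C\eps^{\min\{1,\,(N+1)(2-\alpha)\}} .
\end{equation}
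Thus the best precision there is $O(\eps)$, and the constant tends to infinity as $\alpha\to1$ or $\alpha\to2$. It is also observed in \cite{P2} that the method of that paper cannot go beyond $O(\eps^\alpha)$.

We prove three results, with no assumptions other than \eqref{mu}.

\smallskip
\noindent\textbf{1. Precision $O(\eps^\alpha)$} (Theorem \ref{T1}). Let $1<\alpha<2$ and $v^\eps(x)=v(x/\eps)$. For an operator $X$ write
\begin{equation}\label{Ceps}
\mathcal C_\eps[X]=\langle v^\eps,\nabla\rangle X+\bigl(\langle v^\eps,\nabla\rangle X\bigr)^* .
\end{equation}
Then
\begin{equation}\label{new}
(\A_\eps+I)^{-1}=\sum_{m(2-\alpha)<\alpha}\eps^{m(2-\alpha)}\K_m
+\sum_{1+m(2-\alpha)<\alpha}\eps^{1+m(2-\alpha)}\,\mathcal C_\eps[\K_m]+O(\eps^\alpha).
\end{equation}
The number of terms grows as $\alpha\to2$, but they can be resummed. For an explicit Fourier multiplier $\mathbb G_\eps$ we have
\begin{equation}\label{newunif}
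\bigl\|(\A_\eps+I)^{-1}-\mathbb G_\eps-\eps\,\mathcal C_\eps[\mathbb G_\eps]\bigr\|\le C(d,\ell)\,\kappa^{-1}\eps^\alpha ,
\end{equation}
where $C(d,\ell)$ does not depend on $\alpha\in(1,2)$.

\smallskip
\noindent\textbf{2. A convergent expansion} (Theorem \ref{T2}). For every $0<\alpha<2$ and $0<\eps\le\eps_0$,
\begin{equation}\label{series}
(\A_\eps+I)^{-1}=\sum_{\nu\in\Z_+^3}\eps^{\sigma(\nu)}\,\mathbb S_\nu^\eps+\sum_{l=1}^\infty\eps^{l\alpha}\,\mathbb R_l^\eps,
\qquad \sigma(\nu)=\nu_1+\alpha\nu_2+(2-\alpha)\nu_3 .
\end{equation}
Each $\mathbb S_\nu^\eps$ is a finite sum of two-scale correctors. Each $\mathbb R_l^\eps$ is a rescaled copy of a bounded periodic operator that does not depend on $\eps$. For any $s\ge0$, the terms with exponents less than $s$ approximate the resolvent with error at most $C(\eps/\eps_0)^s$, and $C$ does not depend on $s$.

\smallskip
\noindent\textbf{3. Optimality} (Theorem \ref{T3}). Let $0<\alpha<2$, and let $\mu$ be \emph{any} nonconstant coefficient. Then
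$$
\liminf_{\eps\to0}\eps^{-\alpha}\bigl\|(\A_\eps+I)^{-1}-\mathcal T_\eps\bigr\|>0
$$
for every finite sum $\mathcal T_\eps$ of two-scale correctors, in the sense of Definition \ref{D}. So the remainder in \eqref{new} has exact order $\eps^\alpha$, and the second series in \eqref{series} cannot be dispensed with.

\subsection{Operator estimates. Higher-order approximations}

For $\mathcal A_\eps=-\operatorname{div}g(x/\eps)\nabla$, Birman and Suslina obtained the operator estimate $O(\eps)$ in \cite{BSu1}. In \cite{BSu3} they reached $O(\eps^2)$ by adding an oscillating corrector and its adjoint. The form of \eqref{Ceps} is taken from there, and \eqref{newunif} is the L\'evy-type counterpart of their estimate.

Expansions of higher order are usually proved for special right-hand sides. For differential operators we mention the Gevrey data of \cite{KMS} and the band-limited Bloch data of \cite{LZ}. For L\'evy-type operators, the closest work is that of Chen, Chen, Kumagai and Wang \cite{CCKW26}. They treat jump kernels more general than ours. For a $C^1$ coefficient and a fixed smooth decaying right-hand side, they construct approximations of any order with $\eps$-dependent correctors. Those bounds depend on derivatives of the right-hand side, so they are not operator norm estimates on $L_2$. Other quantitative results for nonlocal equations can be found in \cite{CCKW24,KNW,QN}.

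\subsection{Method}

As in \cite{BSu1,P1,P2}, scaling and the Gelfand transform reduce the problem to a family of operators $A(\xi)$ on the cell. This family is not smooth at $\xi=0$, which is the main difficulty in \cite{P1,P2}. We show that its singularity has the exact form
$$
A(\xi)=B(\xi)+|\xi|^\alpha M,
$$
where $B$ is holomorphic near $0$ and $M$ is the integral operator on the cell with kernel $\mu/\mu^0$. The proof uses Ewald's splitting of lattice sums \cite{Ew}. We then regard $\tau=|\xi|^\alpha$ as an independent variable. Analytic perturbation theory \cite{Ka} becomes applicable, as in the Bloch wave method for differential operators \cite{CV}.

The series \eqref{series} combines expansions valid for $|\xi|\sim\eps$ and for $|\xi|\sim1$. Their common part is counted once, as in the method of matched asymptotic expansions \cite{Il}.

For optimality we continue $A(\xi)^{-1}$ analytically around $\xi=0$, and then along rays through points of the dual lattice. Continuation in the quasi-momentum is familiar from the work of Thomas \cite{Th} on absolute continuity. Here we use the branching of $|\xi|^\alpha$.

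\subsection{Plan of the paper}

Section 1 introduces the family $A(\xi)$, and Section 2 isolates its singularity. Section 3 treats the first eigenvalue and its eigenprojection. The resolvent is approximated at unit scale in Section 4, and the homogenization results are deduced in Section 5. Section 6 proves optimality.

\subsection{Notation}

We write $D=-i\nabla$, $\wt\Omega=[-\pi,\pi)^d$, $\Z_+=\{0,1,\dots\}$ and $e_n(x)=e^{2\pi i\langle n,x\rangle}$. The form $\langle a,b\rangle=\sum a_jb_j$ is bilinear, also for complex vectors. A function and the operator of multiplication by it are denoted by the same letter. Functions on $\Omega$ are extended periodically, and $\Lambda^\eps(x)=\Lambda(x/\eps)$. The symbol $\Lambda\otimes\wt\Lambda$ stands for the operator $u\mapsto\Lambda\int_\Omega\wt\Lambda u\,dx$, and $P=1\otimes1$. Norms without an index refer to $L_2$.

\emph{Unless stated otherwise, constants $C$ and constants in $O(\cdot)$ in Sections 1--5 depend only on $d$ and $\ell$.} In particular, they do not depend on $\alpha$.

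\section{L\'evy-type operators with periodic coefficients: scaling and direct integral}

\subsection{Normalization}
Put $\wt\mu=\mu/\mu^0$ and $J(h)=c_0^{-1}|h|^{-d-\alpha}$. Then $\ell^{-1}\le\wt\mu\le\ell$ and
\begin{equation}\label{symb}
\int_{\R^d}(1-\cos\langle k,h\rangle)J(h)\,dh=|k|^\alpha,\qquad k\in\R^d;
\end{equation}
see \cite[Lemma 1.1]{P1}. Let $A=\kappa^{-1}\A_1$, and let $T_\eps u(x)=\eps^{d/2}u(\eps x)$. A change of variables gives
\begin{equation}\label{scale}
(\A_\eps+I)^{-1}=T_\eps^*\,z(A+z)^{-1}T_\eps,\qquad z:=\eps^\alpha/\kappa .
\end{equation}

\subsection{The family $A(\xi)$}
Let $\HH=L_2(\Omega)$. Let $\HH_\pm$ be the periodic Sobolev spaces with the norms
$$
\|u\|_\pm^2=\sum_{n\in\Z^d}(1+|2\pi n|^\alpha)^{\pm1}|\wh u_n|^2,\qquad \wh u_n=(u,e_n).
$$
We denote by $\|\cdot\|_*$ the norm of operators from $\HH_-$ to $\HH_+$. It is submultiplicative and dominates the operator norm in $\HH$. For $\xi\in\R^d$ and $u,\eta\in\HH_+$ set
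\begin{multline}\label{form}
a(\xi)[u,\eta]=\frac12\int_\Omega dx\int_{\R^d}dh\,\wt\mu(x,x+h)J(h)\\
\times\bigl(e^{i\langle\xi,h\rangle}u(x+h)-u(x)\bigr)\bigl(e^{-i\langle\xi,h\rangle}\overline{\eta(x+h)}-\overline{\eta(x)}\bigr).
\end{multline}
This form defines a bounded operator $A(\xi):\HH_+\to\HH_-$ and a self-adjoint operator in $\HH$, denoted by the same symbol. Directly from \eqref{form},
\begin{equation}\label{shift}
A(\xi+2\pi n)=e_{-n}A(\xi)e_n,\qquad \overline{A(\xi)u}=A(-\xi)\overline u .
\end{equation}
The unitary Gelfand transform $\mathcal G:L_2(\R^d)\to L_2(\wt\Omega;\HH)$ is given by
$$
\mathcal Gu(\xi,x)=(2\pi)^{-d/2}\sum_{n\in\Z^d}u(x+n)e^{-i\langle\xi,x+n\rangle}.
$$

\begin{lemma}[{\cite[Lemmas 1.2 and 1.3]{P1}}]\label{L11}
For $0<\alpha<2$ we have $A=\mathcal G^*\bigl(\int_{\wt\Omega}\oplus A(\xi)\,d\xi\bigr)\mathcal G$. In the sense of forms,
$\ell^{-1}|D+\xi|^\alpha\le A(\xi)\le\ell|D+\xi|^\alpha$.
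\end{lemma}

Thus $A(\xi)$ has discrete spectrum, and the kernel of $A(0)$ consists of the constants. For $\xi\in\wt\Omega$, the min-max principle gives the following bounds for the first two eigenvalues:
\begin{equation}\label{eig}
\ell^{-1}|\xi|^\alpha\le\lambda_1(\xi)\le\ell|\xi|^\alpha,\qquad \lambda_2(\xi)\ge\ell^{-1}.
\end{equation}
Since $|2\pi n+\xi|\ge\max\{|\pi n|,|\xi|\}$, we also have
\begin{equation}\label{inv}
\|A(\xi)^{-1}\|_*\le\ell(4+|\xi|^{-\alpha}),\qquad \xi\in\wt\Omega\setminus\{0\}.
\end{equation}

\subsection{From the cell to the whole space}
For a bounded measurable family $X(\xi)$ of operators in $\HH$, put
$$
[X]_\eps=T_\eps^*\mathcal G^*\Bigl(\int_{\wt\Omega}\oplus X(\xi)\,d\xi\Bigr)\mathcal G\,T_\eps,\qquad
\mathcal W_\eps=(I+|\eps D|^\alpha)^{1/2}.
$$
A Fourier multiplier $p(D)$ has the fibres $p(D+\xi)$, and multiplication by a periodic function acts in the same way in each fibre. Therefore
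\begin{equation}\label{dict}
\|\mathcal W_\eps[X]_\eps\mathcal W_\eps\|\le C\sup_{\xi}\|X(\xi)\|_*,\qquad
\bigl[p(\xi/\eps)\,\Lambda\otimes\wt\Lambda\bigr]_\eps=\Lambda^\eps p(D)\Pi_\eps\wt\Lambda^\eps .
\end{equation}
Here $\Pi_\eps=\mathbf 1_{\wt\Omega}(\eps D)$ is the smoothing operator of \cite{BSu3}.

\section{Representation of the operator $A(\xi)$}

Define a bounded self-adjoint operator in $\HH$ by
$$
(Mu)(x)=\int_\Omega\wt\mu(x,y)u(y)\,dy .
$$
Then $\|M\|\le\ell$ and $(M1,1)=1$. Let $\mathcal U$ be the set of all $\xi\in\C^d$ such that $|\operatorname{Im}\xi|<|\operatorname{Re}\xi+2\pi n|$ for every $n\in\Z^d\setminus\{0\}$. It is open, and it contains the complex ball $|\xi|\le2$.

\begin{proposition}\label{P21}
Let $0<\alpha<2$. There is a holomorphic function $B$ on $\mathcal U$, with values in the bounded operators from $\HH_+$ to $\HH_-$, such that
\begin{equation}\label{BM}
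A(\xi)=B(\xi)+|\xi|^\alpha M,\qquad \xi\in\mathcal U\cap\R^d .
\end{equation}
Moreover, $\|B(\xi)\|_{\HH_+\to\HH_-}\le C$ for $|\xi|\le2$.
\end{proposition}

\begin{proof}
We have
$$
J(h)=c_1\int_0^\infty e^{-s|h|^2}s^{d/2+\gamma-1}\,ds,\qquad c_1=\frac{4^\gamma\gamma(1-\gamma)}{\pi^{d/2}\,\Gamma(2-\gamma)} .
$$
Write $J=J_1+J_2$, where $J_1$ is the contribution of $s>1$ and $J_2$ that of $s<1$. Accordingly, \eqref{form} splits and $A(\xi)=A_1(\xi)+A_2(\xi)$.

\emph{The part $A_1$.} For every $R\ge0$,
\begin{equation}\label{mom}
\int_{\R^d}|h|^2e^{2R|h|}J_1(h)\,dh\le C(d,R)\,c_1\int_1^\infty s^{\gamma-2}\,ds\le C'(d,R),
\end{equation}
because $c_1$ contains the factor $1-\gamma$. For complex $\xi$,
$$
|e^{\pm i\langle\xi,h\rangle}u(x+h)-u(x)|\le|u(x+h)-u(x)|+|\xi||h|e^{|\xi||h|}|u(x+h)| .
$$
By \eqref{symb} and Parseval's identity,
\begin{equation}\label{pars}
\int_\Omega\int_{\R^d}J_1(h)|u(x+h)-u(x)|^2\,dh\,dx\le2\|u\|_+^2 .
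\end{equation}
Hence the form \eqref{form} with $J_1$ in place of $J$ is defined for all $\xi\in\C^d$. It is bounded on $\HH_+$ by $C(d,R)\ell$ for $|\xi|\le R$, and it is entire in $\xi$.

\emph{The part $A_2$.} The Fourier transform of $J_2$ is
$$
\wh J_2(k)=\int_{\R^d}e^{-i\langle k,h\rangle}J_2(h)\,dh=c_1\pi^{d/2}\int_0^1e^{-\langle k,k\rangle/4s}s^{\gamma-1}\,ds .
$$
The last integral is holomorphic for $|\operatorname{Im}k|<|\operatorname{Re}k|$. Since $c_1$ contains the factor $\gamma$, in this region
\begin{equation}\label{gauss}
|\wh J_2(k)|\le C\exp\bigl(-(|\operatorname{Re}k|^2-|\operatorname{Im}k|^2)/4\bigr),
\end{equation}
and also $\wh J_2(0)\le C$. For real $k$, formula \eqref{symb} gives
\begin{equation}\label{E}
\wh J_2(k)=E(k)-|k|^\alpha,\qquad E(k):=\wh J_2(0)+\int_{\R^d}(1-\cos\langle k,h\rangle)J_1(h)\,dh .
\end{equation}
By \eqref{mom}, the function $E$ is entire and even, and $|E(k)|\le C$ for $|k|\le2$.

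The kernel $J_2$ is integrable. Multiplying out in \eqref{form} and using the symmetry of $\wt\mu$, we get
$$
(A_2(\xi)u)(x)=V(x)u(x)-\int_\Omega\wt\mu(x,y)\sum_{n\in\Z^d}J_2(y-x+n)e^{i\langle\xi,y-x+n\rangle}u(y)\,dy,
$$
where $V(x)=\int\wt\mu(x,x+h)J_2(h)\,dh\le C$. Here the periodicity of $\mu$ in each variable separately is used. The function $J_2$ is continuous and is $O(|h|^{-d-\alpha})$ at infinity, so Poisson's formula applies. It shows that the sum over $n$ equals $\sum_n\wh J_2(\xi+2\pi n)e_n(x)e_{-n}(y)$. Applying \eqref{E} to the term $n=0$, we obtain \eqref{BM} with
\begin{equation}\label{B}
B(\xi)=A_1(\xi)+V-E(\xi)M-\sum_{n\ne0}\wh J_2(\xi+2\pi n)\,e_nMe_{-n}.
\end{equation}
By \eqref{gauss}, the series converges in norm, locally uniformly in $\mathcal U$. Its sum is bounded by $C$ for $|\xi|\le2$.
\end{proof}

Together with \eqref{shift}, the proposition shows that $A(\xi)$ is norm continuous on $\R^d$ and real-analytic outside $2\pi\Z^d$.

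\section{Threshold characteristics near the bottom of the spectrum}

\subsection{A holomorphic family}
For $w=(\xi,\tau)\in\C^d\times\C$ with $|\xi|\le2$, let
$$
\mathcal A(w)=B(\xi)+\tau M .
$$
Thus $A(\xi)=\mathcal A(\xi,|\xi|^\alpha)$ for real $\xi$. Put $z_1=(4\ell)^{-1}$.

\begin{proposition}\label{P31}
There is $\delta_0=\delta_0(d,\ell)\in(0,1/2]$ with the following property. For $|\xi|,|\tau|\le2\delta_0$ and $|z|\le z_1$ there exist a scalar $\lambda(w)$, a rank one projection $F(w)$ and an operator $Q(w,z)$, all holomorphic, such that $|\lambda|+\|F\|_*+\|Q\|_*\le C$ and
\begin{equation}\label{dec}
(\mathcal A(w)+z)^{-1}=\frac{F(w)}{\lambda(w)+z}+Q(w,z),\qquad z\ne-\lambda(w).
\end{equation}
We have $\lambda(0)=0$, $F(0)=P$ and $\lambda(-\xi,\tau)=\lambda(\xi,\tau)$. Moreover,
\begin{equation}\label{Fphi}
F(\xi,\tau)=\frac{\phi(\xi,\tau)\otimes\phi(-\xi,\tau)}{\int_\Omega\phi(\xi,\tau)\phi(-\xi,\tau)\,dx},
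\end{equation}
where $\phi(w)\in\HH_+$ is holomorphic, $\|\phi\|_+\le C$, $\mathcal A\phi=\lambda\phi$ and $(\phi,1)=1$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the circle $|\zeta|=(2\ell)^{-1}$. The spectrum of $A(0)$ lies in $\{0\}\cup[\ell^{-1},\infty)$, and $\|u\|_+^2\le\ell\,((A(0)+I)u,u)$. By the spectral theorem, $\|(A(0)-\zeta)^{-1}\|_*\le C$ on $\mathcal O$.

By Proposition \ref{P21} and Cauchy's estimates, the norm of $\mathcal A(w)-A(0):\HH_+\to\HH_-$ is $O(|\xi|+|\tau|)$ for $|\xi|\le1$. Take $\delta_0$ small and use the Neumann series. Then for $\zeta\in\mathcal O$ the inverse $(\mathcal A(w)-\zeta)^{-1}$ exists and is holomorphic. It differs from $(A(0)-\zeta)^{-1}$ by $O(|\xi|+|\tau|)$ in the norm $\|\cdot\|_*$. Regard $\mathcal A(w)$ as a closed operator in $\HH_-$ with domain $\HH_+$, and set
$$
F(w)=-\frac1{2\pi i}\oint_{\mathcal O}(\mathcal A(w)-\zeta)^{-1}d\zeta,\qquad
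Q(w,z)=\frac1{2\pi i}\oint_{\mathcal O}(\mathcal A(w)-\zeta)^{-1}\frac{d\zeta}{\zeta+z}.
$$
Decreasing $\delta_0$, we may assume that $\|F(w)-P\|_*\le1/2$. Then the Riesz projection $F(w)$ has rank one. So the spectrum of $\mathcal A(w)$ inside $\mathcal O$ is a single simple eigenvalue. The eigenfunction is $\phi=F1/(F1,1)$ and the eigenvalue is $\lambda=(\mathcal A\phi,1)$. The function $(\mathcal A-\zeta)^{-1}-F/(\lambda-\zeta)$ is holomorphic inside $\mathcal O$. Cauchy's formula for it at the point $\zeta=-z$ gives \eqref{dec}.

Denote by $X^t$ the transpose with respect to the pairing $\int_\Omega u\eta\,dx$. By \eqref{shift} and self-adjointness, $\mathcal A(\xi,\tau)^t=\mathcal A(-\xi,\tau)$ for real $w$. By analyticity this holds for complex $w$ too. Hence $\lambda$ is even in $\xi$ and $F(\xi,\tau)^t=F(-\xi,\tau)$. Since $F$ has rank one and trace one, \eqref{Fphi} follows.
\end{proof}

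Suppose that $\xi$ is real and $|\xi|,|\xi|^\alpha\le\delta_0$. By \eqref{eig}, $\lambda(\xi,|\xi|^\alpha)=\lambda_1(\xi)$, and $F(\xi,|\xi|^\alpha)$ is the corresponding orthogonal eigenprojection of $A(\xi)$.

\subsection{Cell problems}
Let $\mathcal A_\beta$, $\lambda_\beta$, $\phi_\beta$, $\beta\in\Z_+^{d+1}$, be the Taylor coefficients at $w=0$. We have $\phi_0=1$, and $(\phi_\beta,1)=0$ for $\beta\ne0$. The equation $\mathcal A\phi=\lambda\phi$ gives
\begin{equation}\label{rec}
\lambda_\beta=\sum_{0<\beta'\le\beta}(\mathcal A_{\beta'}\phi_{\beta-\beta'},1),\qquad
A(0)\phi_\beta=\sum_{0<\beta'\le\beta}(\lambda_{\beta'}-\mathcal A_{\beta'})\phi_{\beta-\beta'} .
\end{equation}
Each coefficient is therefore found by solving finitely many cell problems for $A(0)$. In particular, $\partial_\tau\lambda(0)=(M1,1)=1$. Define
$$
v_j=-i\,\partial_{\xi_j}\phi(0),\qquad g_{jk}=\tfrac12\,\partial_{\xi_j}\partial_{\xi_k}\lambda(0),\qquad g^0=\kappa g .
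$$
For real $w$ the eigenvalue $\lambda$ is real and $\overline{\phi(\xi,\tau)}=\phi(-\xi,\tau)$. Hence $v_j$ and $g$ are real. Also $\|v_j\|_++|g|\le C$. By the evenness of $\lambda$ and by \eqref{Fphi}, for $|\xi|,|\tau|\le\delta_0$ we have
\begin{align}
\lambda(\xi,\tau)&=\tau+\langle g\xi,\xi\rangle+O(|\tau|^2+|\xi|^4),\label{lam2}\\
F(\xi,\tau)&=F_1(\xi)+O(|\tau|+|\xi|^2),\qquad F_1(\xi):=P+i\langle\xi,v\rangle\otimes1-i\,1\otimes\langle\xi,v\rangle .\label{F2}
\end{align}
Finally, \eqref{rec} gives
\begin{equation}\label{veq}
A(0)v_j=i\,\partial_jB(0)1 .
\end{equation}

Let us check that for $1<\alpha<2$ these are the objects of \cite{P2}. In this range $|\xi|^\alpha=o(|\xi|)$, so $(\partial_jB(0)1,\eta)$ is the derivative of $a(\xi)[1,\eta]$ at $\xi=0$. By \eqref{form},
$$
a(\xi)[1,\eta]=\frac12\int_\Omega\int_{\R^d}\wt\mu J\,(e^{i\langle\xi,h\rangle}-1)\,\overline{(\eta(x+h)-\eta(x))}\,dh\,dx+O(|\xi|^\alpha\|\eta\|).
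$$
Since $|h|J(h)$ is integrable at infinity, we may differentiate under the integral sign. Thus \eqref{veq} becomes
\begin{equation}\label{cell}
\int_{\R^d}dy\int_\Omega dx\,\frac{\mu(x,y)}{|x-y|^{d+\alpha}}\bigl(v_j(x)-v_j(y)+x_j-y_j\bigr)\overline{(\eta(x)-\eta(y))}=0,\qquad\eta\in\HH_+ .
\end{equation}
This is the cell problem of \cite[Proposition 3.8]{P2}.

Next, \cite[Proposition 3.11]{P2} states that $\kappa\lambda_1(\xi)F=(\kappa|\xi|^\alpha+\langle g^0\xi,\xi\rangle)P+O(|\xi|^{1+\alpha})$, with a constant depending on $d,\alpha,\mu_\pm$, for the symmetric matrix defined by
\begin{multline}\label{g0}
\langle g^0\xi,\xi\rangle=\frac12\int_{\R^d}dy\int_\Omega dx\,\frac{\mu(x,y)}{|x-y|^{d+\alpha}}\langle\xi,x-y\rangle\langle\xi,v(x)-v(y)\rangle\\
+\sum_{n\in\Z^d}\int_{\Omega+n}\frac{\mu_*(h)\langle\xi,h\rangle^2}{2|h|^{d+\alpha}}\,dh .
\end{multline}
Here $\mu_*(h)=\int_\Omega\mu(x,x+h)\,dx-\mu^0$. Taking traces and comparing with \eqref{lam2}, we see that this matrix equals $\kappa g$. The proofs below do not use formula \eqref{g0}.

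\begin{lemma}\label{L32}
For $1<\alpha<2$ we have $\|v_j\|_{L_\infty}\le C$.
\end{lemma}

\begin{proof}
We use Stampacchia's truncation method. By \eqref{veq} and \eqref{B}, for $\eta\in\HH_+$,
$$
a(0)[v_j,\eta]=-\frac12\int_\Omega\int_{\R^d}\wt\mu J_1h_j\,\overline{(\eta(x+h)-\eta(x))}\,dh\,dx+(f_j,\eta),
$$
where $f_j=-i\sum_{n\ne0}\partial_j\wh J_2(2\pi n)\,e_nMe_{-n}1$. From \eqref{gauss} and Cauchy's estimates, $\|f_j\|_{L_\infty}\le C$.

Let $\Omega_q=\{x\in\Omega:v_j(x)>q\}$ and $\eta=(v_j-q)_+$. Since $\|v_j\|\le C$, there is $q_0\le C$ such that $|\Omega_q|\le1/2$ for $q\ge q_0$. For such $q$ we have $|\wh\eta_0|^2\le\|\eta\|^2/2$, and therefore
$$
\|\eta\|_+^2\le3\ell\,a(0)[\eta,\eta]\le3\ell\,a(0)[v_j,\eta].
$$
The difference $\eta(x+h)-\eta(x)$ vanishes unless $x$ or $x+h$ lies in $\Omega_q+\Z^d$. Hence \eqref{mom}, \eqref{pars} and the Cauchy--Schwarz inequality give $a(0)[v_j,\eta]\le C|\Omega_q|^{1/2}\|\eta\|_+$. Thus $\|\eta\|_+\le C|\Omega_q|^{1/2}$.

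Since $\gamma>1/2$, the space $\HH_+$ is embedded in $L_p(\Omega)$ for some $p=p(d)>2$, with a constant depending only on $d$. It follows that
$$
|\Omega_{q'}|\le C(q'-q)^{-p}|\Omega_q|^{p/2},\qquad q'>q\ge q_0 .
$$
The exponent $p/2$ exceeds $1$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, $|\Omega_q|=0$ for some $q\le C$. The same argument applies to $-v_j$.
\end{proof}

\subsection{Expansions in $t$, $t^\alpha$ and $t^{2-\alpha}$}
Let $0<\alpha<2$ again. For a real unit vector $\theta$ and small $\y=(y_1,y_2,y_3)\in\C^3$, put
$$
\Phi(\theta,\y)=F(y_1\theta,y_2),\qquad
\rho(\theta,\y)=\frac{\lambda(y_1\theta,y_2)-\lambda(y_1\theta,0)}{y_2}-1+y_3\,\frac{\lambda(y_1\theta,0)}{y_1^2}.
$$
By \eqref{lam2} and Cauchy's estimates, both functions are holomorphic and bounded by $C$ for $|y_i|\le\delta_0$, and $\rho(\theta,0)=0$. Their Taylor coefficients in $\y$ are polynomials in $\theta$. Choose $\delta_1=\delta_1(d,\ell)\le\delta_0$ so that
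\begin{equation}\label{rho}
|\rho(\theta,\y)|\le1/2\qquad\text{for }|y_1|,|y_2|,|y_3|\le\delta_1 .
\end{equation}
Then choose $\delta=\delta(d,\ell,\alpha)>0$ with $\max\{\delta,\delta^\alpha,\delta^{2-\alpha}\}\le\delta_1/2$. With $\sigma(\nu)$ as in \eqref{series} and $|\nu|=\nu_1+\nu_2+\nu_3$, we have
\begin{equation}\label{eight}
\sum_{\nu\in\Z_+^3}\delta^{\sigma(\nu)}\delta_1^{-|\nu|}\le8 .
\end{equation}

Let $\y(t)=(t,t^\alpha,t^{2-\alpha})$, so that $\y(t)^\nu=t^{\sigma(\nu)}$. For $0<|t|\le\delta$ on the Riemann surface of $\ln t$,
\begin{equation}\label{lamrho}
\lambda(t\theta,t^\alpha)=t^\alpha\bigl(1+\rho(\theta,\y(t))\bigr)\ne0 .
\end{equation}
We write $\{f\}_\nu$ for the Taylor coefficient of a function $f(\y)$ at $\y^\nu$. For $l\ge1$ set $Y_{l,\nu}(\theta)=\{\Phi\,(1+\rho)^{-l}\}_\nu$. Cauchy's estimates and \eqref{rho} give
\begin{equation}\label{Y}
\|Y_{l,\nu}(\theta)\|_*\le C\,2^l\delta_1^{-|\nu|}.
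\end{equation}
Write also $Q(w,z)=\sum_{l\ge1}(-z)^{l-1}Q_l(w)$, where $\|Q_l\|_*\le Cz_1^{-l}$. Expanding \eqref{dec} in powers of $z$, we obtain the absolutely convergent series
\begin{equation}\label{Al}
\mathcal A(t\theta,t^\alpha)^{-l}=\sum_{\nu}t^{\sigma(\nu)-l\alpha}\,Y_{l,\nu}(\theta)+Q_l(t\theta,t^\alpha),\qquad 0<|t|\le\delta .
\end{equation}

\section{Approximation of the resolvent $(A+z)^{-1}$}

\subsection{Approximation with a bounded error}
Let $1<\alpha<2$. For $k\ne0$, let $b(k)$ be the point of the segment $[\ell^{-1},\ell]$ nearest to $1+\langle gk,k\rangle|k|^{-\alpha}$. For $z>0$ put
$$
G(k)=\frac1{|k|^\alpha b(k)+z},\qquad G_m(k)=\frac{(-\langle gk,k\rangle)^m}{(|k|^\alpha+z)^{m+1}} .
$$
For $j=0,1$, let $N_j$ be the least integer $m\ge0$ with $j+m(2-\alpha)\ge\alpha$. We use the operation $\mathcal C_1$ given by \eqref{Ceps} with $\eps=1$. By Lemma \ref{L32},
\begin{equation}\label{Cp}
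\|\mathcal C_1[p(D)]\|\le C\sup_k|k||p(k)| .
\end{equation}

\begin{theorem}\label{T41}
Let $1<\alpha<2$. For all $z>0$,
\begin{gather}
\bigl\|(A+z)^{-1}-G(D)-\mathcal C_1[G(D)]\bigr\|\le C(d,\ell),\label{41a}\\
\Bigl\|(A+z)^{-1}-\sum_{m<N_0}G_m(D)-\sum_{m<N_1}\mathcal C_1[G_m(D)]\Bigr\|\le C(d,\ell,\alpha).\label{41b}
\end{gather}
\end{theorem}

\begin{proof}
Let $0<|\xi|\le\delta_0$. Then $|\xi|^2\le|\xi|^\alpha\le\delta_0$. By \eqref{eig}, the ratio $\lambda_1(\xi)/|\xi|^\alpha$ belongs to $[\ell^{-1},\ell]$. So the definition of $b$ and \eqref{lam2} imply that
\begin{equation}\label{trunc}
\bigl|\lambda_1(\xi)-|\xi|^\alpha b(\xi)\bigr|\le\bigl|\lambda_1(\xi)-|\xi|^\alpha-\langle g\xi,\xi\rangle\bigr|\le C|\xi|^{2\alpha}.
\end{equation}
Hence $|(\lambda_1+z)^{-1}-G(\xi)|\le C$. Write $F=F(\xi,|\xi|^\alpha)$. Then
$$
(A(\xi)+z)^{-1}-G(\xi)F_1=(A(\xi)+z)^{-1}(I-F)+\frac{F-F_1}{\lambda_1+z}+\Bigl(\frac1{\lambda_1+z}-G(\xi)\Bigr)F_1 .
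$$
By \eqref{eig} and \eqref{F2}, each term on the right has norm at most $C$. For $\xi\in\wt\Omega$ with $|\xi|>\delta_0$ we have $\|(A(\xi)+z)^{-1}\|\le\ell\delta_0^{-2}$.

Let $G'(k)=G(k)\mathbf 1_{|k|\le\delta_0}$. The fibres of $G'(D)+\mathcal C_1[G'(D)]$ are $G'(\xi)F_1(\xi)$. We have thus proved \eqref{41a} with $G'$ in place of $G$. For $|k|>\delta_0$ we have $(1+|k|)G(k)\le C$, because $\alpha>1$. Together with \eqref{Cp}, this gives \eqref{41a}.

To deduce \eqref{41b}, it suffices by \eqref{Cp} to show that
\begin{equation}\label{geo}
|k|^j\Bigl|G(k)-\sum_{m<N_j}G_m(k)\Bigr|\le C(d,\ell,\alpha),\qquad j=0,1 .
\end{equation}
Choose $\delta_2=\delta_2(d,\ell,\alpha)\in(0,\delta_0]$ so that $|\langle gk,k\rangle|\le|k|^\alpha/2$ for $|k|\le\delta_2$. For such $k$, \eqref{trunc} shows that $G(k)$ differs from $(|k|^\alpha+\langle gk,k\rangle+z)^{-1}$ by at most $C$. The latter function is the sum of the geometric series $\sum_mG_m(k)$. Its remainder after $N_j$ terms is at most $2|g|^{N_j}|k|^{N_j(2-\alpha)-\alpha}$. Since $j+N_j(2-\alpha)\ge\alpha$, we get \eqref{geo} for $|k|\le\delta_2$.

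For $|k|>\delta_2$ each term in \eqref{geo} is bounded separately. Indeed, $|k|^jG(k)\le\ell|k|^{j-\alpha}$ and $|k|^j|G_m(k)|\le|g|^m|k|^{j+m(2-\alpha)-\alpha}$, and these exponents are negative for $m<N_j$.
\end{proof}

\subsection{The complete expansion}
Let $0<\alpha<2$. For $\nu\in\Z_+^3$ write $\sigma=\sigma(\nu)$ and $L=\lfloor\sigma/\alpha\rfloor$. For $k\ne0$, with $\theta=k/|k|$ and $r=\kappa|k|^\alpha$, define
\begin{equation}\label{S}
S_\nu(k)=|k|^{\sigma}(-r)^{-L}\Bigl\{\frac{\Phi}{(1+\rho)^L\,\bigl(1+r(1+\rho)\bigr)}\Bigr\}_\nu .
\end{equation}
For $\xi=t\theta\in\wt\Omega\setminus\{0\}$, $t=|\xi|$, and $l\ge1$, define
\begin{equation}\label{R}
U_{l,\nu}(\xi)=t^{\sigma(\nu)-l\alpha}\,Y_{l,\nu}(\theta),\qquad
R_l(\xi)=A(\xi)^{-l}-\sum_{\nu:\ \sigma(\nu)<l\alpha}U_{l,\nu}(\xi).
\end{equation}
The last sum is finite. Thus $R_l$ is obtained from $A(\xi)^{-l}$ by removing the terms of \eqref{Al} that have negative degree. Neither $S_\nu$ nor $R_l$ depends on $\eps$.

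By \eqref{Fphi}, the Taylor coefficients of $F$ are linear combinations of the operators $\phi_\beta\otimes\phi_{\beta'}$. Also
$$
(1+r+r\rho)^{-1}=\sum_{m\ge0}(-\rho)^mr^m(1+r)^{-m-1}
$$
near $\y=0$, and $\rho(\theta,0)=0$. Hence $S_\nu(k)$ is a finite linear combination of the operators
\begin{equation}\label{Sform}
\frac{|k|^{\sigma-L\alpha}\,\theta^{\beta''}}{(1+\kappa|k|^\alpha)^j}\;\phi_\beta\otimes\phi_{\beta'},\qquad j\ge1,\quad\beta''\in\Z_+^d .
\end{equation}
The scalar factors are bounded, since $0\le\sigma-L\alpha<\alpha$.

Using \eqref{inv}, fix $z_0=z_0(d,\ell,\alpha)>0$ such that
\begin{equation}\label{z0}
z_0\le z_1/2,\qquad z_0\le\delta^\alpha/4,\qquad z_0\|A(\xi)^{-1}\|_*\le1/2\quad\text{for }\xi\in\wt\Omega,\ |\xi|>\delta .
\end{equation}
Put $\eps_0=(\kappa z_0)^{1/\alpha}$.

\begin{theorem}\label{T42}
Let $0<\alpha<2$. Then
\begin{equation}\label{major}
\sum_\nu\eps_0^{\sigma(\nu)}\sup_k\|S_\nu(k)\|_*+\sum_{l\ge1}z_0^l\sup_\xi\|R_l(\xi)\|_*\le C .
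\end{equation}
For $0<\eps\le\eps_0$, $z=\eps^\alpha/\kappa$ and $\xi\in\wt\Omega\setminus\{0\}$,
\begin{equation}\label{fibser}
z(A(\xi)+z)^{-1}=\sum_\nu\eps^{\sigma(\nu)}S_\nu(\xi/\eps)+\sum_{l\ge1}(-1)^{l-1}z^lR_l(\xi).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Bounds for $S_\nu$.} On the polydisc \eqref{rho} we have $|1+r(1+\rho)|\ge1+r/2$. Moreover,
$$
|k|^\sigma r^{-L}=\kappa^{-\sigma/\alpha}r^{\sigma/\alpha-L}\le\kappa^{-\sigma/\alpha}(1+r).
$$
Cauchy's estimates give $\|S_\nu(k)\|_*\le C(2/\kappa)^{\sigma/\alpha}\delta_1^{-|\nu|}$. Therefore
$$
\eps_0^\sigma\|S_\nu(k)\|_*\le C(2z_0)^{\sigma/\alpha}\delta_1^{-|\nu|}\le C\delta^\sigma\delta_1^{-|\nu|}.
$$
By \eqref{eight}, the first sum in \eqref{major} is at most $C$.

\emph{Bounds for $R_l$.} Suppose that either $t\le\delta$ and $\sigma\ge l\alpha$, or $t>\delta$ and $\sigma<l\alpha$. In both cases $t^{\sigma-l\alpha}\le\delta^{\sigma-l\alpha}$. So \eqref{Y} and \eqref{z0} give
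\begin{equation}\label{U}
z_0^l\|U_{l,\nu}(\xi)\|_*\le C\,2^{-l}\delta^\sigma\delta_1^{-|\nu|}.
\end{equation}
For $t\le\delta$, formula \eqref{Al} shows that
\begin{equation}\label{Rsmall}
R_l(\xi)=Q_l(\xi,t^\alpha)+\sum_{\nu:\ \sigma(\nu)\ge l\alpha}U_{l,\nu}(\xi).
\end{equation}
For $t>\delta$ we use the definition \eqref{R}. In both cases \eqref{U}, \eqref{eight} and \eqref{z0} yield $z_0^l\|R_l(\xi)\|_*\le C2^{-l}$. This proves \eqref{major}. The bound \eqref{U} also justifies the rearrangements of double series below.

\emph{The identity for $t\le\delta$.} Take $k=\xi/\eps$. Then $r=t^\alpha/z$, $\eps^\sigma|k|^\sigma=t^\sigma$ and $t^\sigma r^{-l}=z^lt^{\sigma-l\alpha}$. Apply the identity
$$
\frac1{1+X}=\frac{(-X)^{-L}}{1+X}+\sum_{l=1}^L(-1)^{l-1}X^{-l}
$$
with $X=r(1+\rho)$. Multiplying by $t^\sigma\Phi$ and taking the coefficient of $\y^\nu$, we get
$$
t^\sigma\Bigl\{\frac{\Phi}{1+r(1+\rho)}\Bigr\}_\nu=\eps^\sigma S_\nu(\xi/\eps)+\sum_{l\ge1:\ l\alpha\le\sigma}(-1)^{l-1}z^lU_{l,\nu}(\xi).
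$$
By \eqref{lamrho}, the sum of the left-hand sides over $\nu$ is $zF/(\lambda+z)$, evaluated at $w=(\xi,t^\alpha)$. Add $zQ=\sum_l(-1)^{l-1}z^lQ_l$. Then \eqref{dec} and \eqref{Rsmall} give \eqref{fibser}.

\emph{The identity for $t>\delta$.} Now $r\ge4$, so $|X|\ge2$ on the polydisc \eqref{rho}. Hence
$$
\frac{(-X)^{-L}}{1+X}=\sum_{l>L}(-1)^{l-1}X^{-l}
$$
uniformly there, and
$$
\eps^\sigma S_\nu(\xi/\eps)=\sum_{l:\ l\alpha>\sigma}(-1)^{l-1}z^lU_{l,\nu}(\xi).
$$
After summation over $\nu$, these terms cancel exactly the terms subtracted in \eqref{R}. So the right-hand side of \eqref{fibser} equals $\sum_{l\ge1}(-1)^{l-1}z^lA(\xi)^{-l}$. By \eqref{z0}, this is the convergent Neumann series for $z(A(\xi)+z)^{-1}$.
\end{proof}

\section{Homogenization of L\'evy-type operators}

\subsection{Approximation with error $O(\eps^\alpha)$}
For $1<\alpha<2$ put
$$
\mathbb G_\eps=\bigl(\A^0\,b(\eps D)+I\bigr)^{-1}.
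$$
The symbol of $\A^0b(\eps D)$ is $\kappa|k|^\alpha+\eps^{2-\alpha}\langle g^0k,k\rangle$, truncated to the segment $[\ell^{-1}\kappa|k|^\alpha,\ell\kappa|k|^\alpha]$. The truncation keeps the symbol positive whatever the sign of $g^0$.

\begin{theorem}\label{T1}
Let \eqref{mu} hold and let $1<\alpha<2$. Let $\K_m$ and $\mathcal C_\eps$ be given by \eqref{Km} and \eqref{Ceps}. Then, for all $\eps>0$,
\begin{equation}\label{51a}
\bigl\|(\A_\eps+I)^{-1}-\mathbb G_\eps-\eps\,\mathcal C_\eps[\mathbb G_\eps]\bigr\|\le C(d,\ell)\,\kappa^{-1}\eps^\alpha
\end{equation}
and
\begin{multline}\label{51b}
\Bigl\|(\A_\eps+I)^{-1}-\sum_{m(2-\alpha)<\alpha}\eps^{m(2-\alpha)}\K_m
-\sum_{1+m(2-\alpha)<\alpha}\eps^{1+m(2-\alpha)}\,\mathcal C_\eps[\K_m]\Bigr\|\\
\le C(d,\ell,\alpha)\,\kappa^{-1}\eps^\alpha .
\end{multline}
The sums are taken over $m\in\Z_+$, and all their terms are bounded operators in $L_2(\R^d)$.
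\end{theorem}

\begin{proof}
For $z=\eps^\alpha/\kappa$ we have
$$
zT_\eps^*G(D)T_\eps=\mathbb G_\eps,\qquad zT_\eps^*G_m(D)T_\eps=\eps^{m(2-\alpha)}\K_m,\qquad
T_\eps^*\langle v,\nabla\rangle T_\eps=\eps\langle v^\eps,\nabla\rangle .
$$
Multiply \eqref{41a} and \eqref{41b} by $z$ and use \eqref{scale}. The terms are bounded by Lemma \ref{L32}, since the multipliers $\K_m$ and $\nabla\K_m$ that occur have negative order.
\end{proof}

For $1<\alpha<2$ we have $\kappa^{-1}\le C(d)\mu_-^{-1}(2-\alpha)$. So \eqref{51a} remains uniform in $\alpha$ also under the customary normalization, in which $\mu$ is multiplied by $2-\alpha$.

\subsection{The convergent expansion}
Set
$$
\mathbb S_\nu^\eps=\bigl[S_\nu(\xi/\eps)\bigr]_\eps,\qquad \mathbb R_l^\eps=(-1)^{l-1}\kappa^{-l}\,[R_l]_\eps .
$$
By \eqref{dict} and \eqref{Sform}, $\mathbb S_\nu^\eps$ is a finite sum of operators $\phi_\beta^\eps\,p(D)\Pi_\eps\,\phi_{\beta'}^\eps$. The functions $\phi_\beta$ solve the cell problems \eqref{rec}, and the bounded symbols $p$ do not depend on $\eps$. For example, $\mathbb S_0^\eps=(\A^0+I)^{-1}\Pi_\eps$. The operator $\mathbb R_l^\eps$ equals $T_\eps^*\mathbb R_l^1T_\eps$, where $\mathbb R_l^1$ is bounded and $\Z^d$-periodic.

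\begin{theorem}\label{T2}
Let \eqref{mu} hold and let $0<\alpha<2$. Let $\eps_0=(\kappa z_0)^{1/\alpha}$, with $z_0=z_0(d,\ell,\alpha)$ as in \eqref{z0}. For $0<\eps\le\eps_0$ the expansion \eqref{series} holds, and both series converge absolutely in the operator norm. For every real $s\ge0$, the remainder
$$
\mathcal E_s(\eps)=(\A_\eps+I)^{-1}-\sum_{\sigma(\nu)<s}\eps^{\sigma(\nu)}\mathbb S_\nu^\eps-\sum_{l\ge1:\ l\alpha<s}\eps^{l\alpha}\mathbb R_l^\eps
$$
satisfies
\begin{equation}\label{52}
\|\mathcal E_s(\eps)\|\le\|\mathcal W_\eps\,\mathcal E_s(\eps)\,\mathcal W_\eps\|\le C(d,\ell)\,(\eps/\eps_0)^s .
\end{equation}
In particular, as $\eps\to0$, the remainder is $O(\eps^{s-\gamma})$ as an operator from $L_2(\R^d)$ to $H^\gamma(\R^d)$. It is $O(\eps^{s-\alpha})$ as an operator from $H^{-\gamma}(\R^d)$ to $H^\gamma(\R^d)$. The constants in these two bounds also depend on $\eps_0$ and $s$.
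\end{theorem}

\begin{proof}
The expansion and its absolute convergence follow from \eqref{scale}, \eqref{dict} and Theorem \ref{T42}. If $\sigma(\nu)\ge s$, then $\eps^{\sigma(\nu)}\le(\eps/\eps_0)^s\eps_0^{\sigma(\nu)}$. If $l\alpha\ge s$, then $z^l\le(\eps/\eps_0)^sz_0^l$. So \eqref{major} and \eqref{dict} give \eqref{52}. The last two statements follow from the inequality $\|u\|_{H^\gamma}\le C\eps^{-\gamma}\|\mathcal W_\eps u\|$, valid for $\eps\le1$, and from its dual.
\end{proof}

\section{Optimality of the order $\eps^\alpha$}

\subsection{Two-scale sums}
We first specify the class of approximations. In this section, constants may depend on all the fixed data.

\begin{definition}\label{D}
A \emph{two-scale sum} is a family
$$
\mathcal T_\eps=\sum_{j=1}^{j_0}c_j(\eps)\,\Lambda_j^\eps\,p_j(D)\,\chi_j(\eps D)\,\wt\Lambda_j^\eps
$$
such that the following holds for some $N$, some $r_0\in(0,\pi)$ and some numbers $s_j\ge0$.
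\begin{itemize}
\item[(a)] $\Lambda_j,\wt\Lambda_j\in L_2(\Omega)$, and $c_j(\eps)=O(\eps^{-N})$ as $\eps\to0$.
\item[(b)] The symbol $p_j$ is measurable and locally bounded. For every $N'$ it equals, up to $O(|k|^{-N'})$ as $|k|\to\infty$, a finite sum of positively homogeneous functions of class $C^\infty(\R^d\setminus\{0\})$ with real degrees at most $s_j$.
\item[(c)] The symbol $\chi_j$ is measurable and $|\chi_j(k)|\le C(1+|k|)^{-s_j}$. For $|k|<r_0$ it coincides with an entire function. On the union of the balls $|k-2\pi n|<r_0$, $n\ne0$, it is smooth and $|\partial^\beta\chi_j(k)|\le C_\beta|k|^{-s_j}$ for all $\beta$.
\end{itemize}
We understand $\mathcal T_\eps$ as a sesquilinear form on the Schwartz class, so its norm may be infinite.
\end{definition}

Condition (c) allows $\chi_j=1$ when $s_j=0$. It also allows the usual smoothing operators: $\Pi_\eps$, smooth cut-offs equal to $1$ near the origin, Gaussians, and sufficiently high powers of the Steklov average. The approximations in \eqref{old} and \eqref{51b} are two-scale sums, and so is any finite part of the first series in \eqref{series}.

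\begin{theorem}\label{T3}
Let \eqref{mu} hold and let $0<\alpha<2$. Suppose that $\mu$ is not almost everywhere constant. Then, for every two-scale sum $\mathcal T_\eps$,
\begin{align*}
&\liminf_{\eps\to0}\ \eps^{-\alpha}\bigl\|(\A_\eps+I)^{-1}-\mathcal T_\eps\bigr\|_{L_2\to L_2}>0,\\
&\liminf_{\eps\to0}\ \eps^{-\gamma}\bigl\|(\A_\eps+I)^{-1}-\mathcal T_\eps\bigr\|_{L_2\to H^\gamma}>0 .
\end{align*}
\end{theorem}

If $\mu$ is constant, then $\A_\eps=\A^0$, so the hypothesis is necessary. Theorem \ref{T2} with $s=\alpha$ shows that both orders are attained by two-scale sums.

\subsection{Proof of Theorem \ref{T3}}
Suppose that one of the two quantities tends to zero along a sequence $\eps\to0$. We show that $\mu$ is constant.

\smallskip
\emph{Step 1. The form of $A(\xi)^{-1}$ near the origin.}
Apply \eqref{scale} and test on functions whose Fourier transforms are supported in the balls of radius $r_0$ about $2\pi n$ and $2\pi n'$. We find that for almost all $\xi$ with $|\xi|<r_0$, and for all $n,n'\in\Z^d$,
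\begin{equation}\label{lim}
\bigl((A(\xi)+z)^{-1}e_n,e_{n'}\bigr)-\sum_j\frac{c_j(\eps)}z\sum_{n''\in\Z^d}p_j\Bigl(\frac{\xi+2\pi n''}\eps\Bigr)\chi_j(\xi+2\pi n'')\,d_j(n,n',n'')\to0
\end{equation}
along the sequence. Here $d_j(n,n',n'')=(\wt\Lambda_je_n,e_{n''})(\Lambda_je_{n''},e_{n'})$, which is summable in $n''$ by the Cauchy--Schwarz inequality. In the case of the $H^\gamma$-norm, the weight $|\xi+2\pi n'|^\gamma\eps^{-\gamma}$ supplies the missing factor $\eps^{-\gamma}$.

Use (b) with $N'>N+\alpha$. For fixed $\xi\ne0$, replacing $p_j$ by the sum of homogeneous functions changes \eqref{lim} by $o(1)$. By homogeneity, $\eps$ then enters the sum in \eqref{lim} only through scalar factors. So this sum, as a function of $(\xi,n,n')$, lies in a finite-dimensional space that does not depend on $\eps$. A finite-dimensional space of measurable functions is closed under convergence almost everywhere. Hence the limit $(A(\xi)^{-1}e_n,e_{n'})$ belongs to the same space.

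Separate the terms with $n''=0$ and renumber. We obtain, in the sense of matrix elements in the basis $\{e_n\}$,
\begin{equation}\label{struct}
A(\xi)^{-1}=\sum_{j=1}^{j_1}q_j(\xi)\chi_j(\xi)\,\Lambda_j\otimes\wt\Lambda_j+\Theta(\xi),\qquad0<|\xi|<r_0 .
\end{equation}
Each $q_j$ is smooth outside the origin and positively homogeneous of some real degree $m_j$. The term $\Theta$ collects the contributions of $n''\ne0$. By (b) and (c), all derivatives of $q_j\chi_j$ are bounded on the union of the balls $|k-2\pi n''|<r_0$, $n''\ne0$. So the matrix elements of $\Theta$ are $C^\infty$ in the whole ball $|\xi|<r_0$. By continuity, \eqref{struct} holds for every $\xi\ne0$ in this ball.

\smallskip
\emph{Step 2. A half-turn around the origin.}
Fix a real unit vector $\theta$. Replace each $\chi_j$ by the entire function from (c). Put
$$
X_\pm(t)=\bigl(B(\pm t\theta)+t^\alpha M\bigr)^{-1},\qquad
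Z_\pm(t)=\sum_jt^{m_j}q_j(\pm\theta)\chi_j(\pm t\theta)\,\Lambda_j\otimes\wt\Lambda_j .
$$
The functions $Z_\pm$ are holomorphic on the whole Riemann surface of $\ln t$. They take values in the finite-dimensional space $\mathfrak C$ spanned by the operators $\Lambda_j\otimes\wt\Lambda_j$. The functions $X_\pm$ are defined on that surface for $|t|\le\delta$, by \eqref{Al} with $l=1$.

Fix $n,n'$, and let $f_\pm(t)$ be the corresponding matrix element of $X_\pm(t)-Z_\pm(t)$. By \eqref{Al}, $f_\pm$ is the sum of an absolutely convergent series in real powers of $t$, with only finitely many exponents below any bound. For small $t>0$, \eqref{struct} gives $f_\pm(t)=f(\pm t)$, where $f(t)=(\Theta(t\theta)e_n,e_{n'})$ is smooth near $0$. Asymptotic expansions in powers of $t$ are unique. Hence the series for $f_\pm$ is the Taylor series of $f(\pm t)$. It follows that $f_-(e^{i\pi}t)=f_+(t)$ for $0<t\le\delta$.

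Let $\omega=e^{i\pi\alpha}$. Note that $\omega\ne1$, since $0<\alpha<2$. We have $X_-(e^{i\pi}t)=(B(t\theta)+\omega t^\alpha M)^{-1}$. Thus, for $0<t\le\delta$,
\begin{equation}\label{half}
\bigl(A(t\theta)+(\omega-1)t^\alpha M\bigr)^{-1}-A(t\theta)^{-1}=Z(t):=Z_-(e^{i\pi}t)-Z_+(t).
\end{equation}
The $\mathfrak C$-valued function $Z$ is holomorphic for $\operatorname{Re}t>0$. Let $\mathfrak C_0\subset\mathfrak C$ be the subspace of operators that are bounded from $\HH_-$ to $\HH_+$. By \eqref{half}, $Z(t)\in\mathfrak C_0$ for small $t>0$. By analyticity, $Z(t)\in\mathfrak C_0$ in the whole half-plane. Multiplying \eqref{half} on the left and on the right, we get
\begin{equation}\label{key}
\bigl(A(t\theta)+(\omega-1)t^\alpha M\bigr)\,Z(t)\,A(t\theta)=(1-\omega)\,t^\alpha M,\qquad0<t\le\delta .
\end{equation}
This is an identity between bounded operators from $\HH_+$ to $\HH_-$.

\smallskip
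\emph{Step 3. Continuation along a rational ray.}
Let $n\in\Z^d\setminus\{0\}$ have coprime components. Take $\theta=n/|n|$ and $t_j=2\pi j|n|$, $j\ge0$. The ray $\{t\theta:t\ge0\}$ meets $2\pi\Z^d$ exactly at the points $t_j\theta$. So $A(t\theta)$ is real-analytic on each interval $(t_{j-1},t_j)$. For real $t$ near $t_j$, \eqref{shift} and \eqref{BM} give
$$
A(t\theta)=e_{-jn}B\bigl((t-t_j)\theta\bigr)e_{jn}+|t-t_j|^\alpha M_j,\qquad M_j:=e_{-jn}Me_{jn}.
$$
The first term is holomorphic near $t_j$.

Continue $A(t\theta)$ analytically from $(0,t_1)$ along the positive axis, passing above $t_1,t_2,\dots$ on small semicircles. On passing $t_j$, the function $(t_j-t)^\alpha$ turns into $\overline\omega\,(t-t_j)^\alpha$. So on $(t_{j-1},t_j)$ the continuation equals
$$
\wt A(t)=A(t\theta)+(\overline\omega-1)\sum_{l=1}^{j-1}(t-t_l)^\alpha M_l .
$$
The functions $Z(t)$ and $t^\alpha$ are holomorphic for $\operatorname{Re}t>0$. Therefore \eqref{key} continues to
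\begin{equation}\label{key2}
\bigl(\wt A(t)+(\omega-1)t^\alpha M\bigr)\,Z(t)\,\wt A(t)=(1-\omega)\,t^\alpha M,\qquad t_{j-1}<t<t_j .
\end{equation}

We prove by induction on $j\ge1$ that $Me_{-jn}=0$. Assume this for all smaller positive indices; for $j=1$ there is nothing to assume. Then $M_le_{-jn}=e_{-ln}Me_{-(j-l)n}=0$ for $1\le l<j$. Hence, as $t\uparrow t_j$,
$$
\wt A(t)e_{-jn}=A(t\theta)e_{-jn}\to A(2\pi jn)e_{-jn}=e_{-jn}A(0)1=0\qquad\text{in }\HH_- .
$$
The other two factors on the left of \eqref{key2} remain bounded. Applying \eqref{key2} to $e_{-jn}$ and passing to the limit, we get $(1-\omega)t_j^\alpha Me_{-jn}=0$. This completes the induction.

Every nonzero vector of $\Z^d$ has the form $-jn$ with $j$ and $n$ as above. Thus $Me_{n'}=0$ for all $n'\ne0$, which means that $\mu(x,y)$ does not depend on $y$. By symmetry, $\mu$ is constant almost everywhere. \qed

\subsection{Concluding remarks}

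1. The oscillating terms in \eqref{51b} are needed to improve \eqref{old}. Let $1<\alpha<2$ and $v\ne0$. Take $\xi=\eps k$ with $k$ in a small ball on which $\|\langle k,v\rangle\|$ is bounded below. By \eqref{dec} and \eqref{F2},
$$
(I-P)\,z(A(\xi)+z)^{-1}P=\frac{i\eps z}{\lambda_1(\xi)+z}\,\langle k,v\rangle\otimes1+O(\eps^\alpha).
$$
By \eqref{eig}, this operator has norm at least $c\eps$ for small $\eps$, with $c>0$. For a Fourier multiplier the same block is zero. So no Fourier multiplier, even one depending on $\eps$, approximates the resolvent with error $o(\eps)$. An example with $v\ne0$ is $\mu=3+\cos2\pi x_1+\cos2\pi y_1$. In this case $\partial_1B(0)1$ is a nonzero multiple of $\sin2\pi x_1$.

2. For $0<\alpha\le1$, the only exponent $\sigma(\nu)$ below $\alpha$ is $0$. Also $\|(\A^0+I)^{-1}(I-\Pi_\eps)\|\le\eps^\alpha/\kappa$. So the case $s=\alpha$ of Theorem \ref{T2} contains the estimate of \cite{P1} for this range, with no logarithm at $\alpha=1$.

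3. The operators $\mathbb R_l^\eps$ do not come from finitely many cell problems. They involve $A(\xi)^{-1}$ for all $\xi\in\wt\Omega$. This is in the nature of the problem: by Theorems \ref{T2} and \ref{T3}, for nonconstant $\mu$ the operator $\mathbb R_1^\eps$ is not within $o(1)$ of any two-scale sum.

4. Uniformity in $\alpha$ is asserted only for \eqref{51a}. The number $\eps_0$ in Theorem \ref{T2} depends on $\alpha$, because the convergence proof requires both $\delta^\alpha$ and $\delta^{2-\alpha}$ to be small.

\begin{thebibliography}{99}

\bibitem{BSu1} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15} (2004), 639--714.

\bibitem{BSu3} M.~Sh.~Birman, T.~A.~Suslina, \emph{Homogenization with corrector term for periodic elliptic differential operators}, St. Petersburg Math. J. \textbf{17} (2006), 897--973.

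\bibitem{CCKW24} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, \emph{Quantitative periodic homogenization for symmetric non-local stable-like operators}, arXiv:2409.08120.

\bibitem{CCKW26} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, \emph{High-order convergence rates of periodic homogenization for symmetric L\'evy type operators}, arXiv:2606.29131.

\bibitem{CV} C.~Conca, M.~Vanninathan, \emph{Homogenization of periodic structures via Bloch decomposition}, SIAM J. Appl. Math. \textbf{57} (1997), 1639--1659.

\bibitem{Ew} P.~P.~Ewald, \emph{Die Berechnung optischer und elektrostatischer Gitterpotentiale}, Ann. Phys. \textbf{369} (1921), 253--287.

\bibitem{Il} A.~M.~Il'in, \emph{Matching of asymptotic expansions of solutions of boundary value problems}, Amer. Math. Soc., Providence, 1992.

\bibitem{KMS} V.~Kamotski, K.~Matthies, V.~P.~Smyshlyaev, \emph{Exponential homogenization of linear second order elliptic PDEs with periodic coefficients}, SIAM J. Math. Anal. \textbf{38} (2007), 1565--1587.

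\bibitem{KPZ} M.~Kassmann, A.~Piatnitski, E.~Zhizhina, \emph{Homogenization of L\'evy-type operators with oscillating coefficients}, SIAM J. Math. Anal. \textbf{51} (2019), 3641--3665.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{KNW} K.~Kim, S.~Nowak, M.~Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem{KS} D.~Kinderlehrer, G.~Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{LZ} Y.-S.~Lim, J.~\v{Z}ubrini\'c, \emph{Higher-order homogenization for equations of linearized elasticity using the operator-asymptotic approach}, arXiv:2508.19388.

\bibitem{P1} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, \emph{Operator estimates in homogenization of L\'evy-type operators with periodic coefficients}, arXiv:2412.20408.

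\bibitem{P2} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, \emph{Homogenization of L\'evy-type operators: operator estimates with correctors}, arXiv:2601.06832.

\bibitem{QN} \emph{Quantitative nonlocal homogenization without correctors}, preprint, arXiv:2612.39599.

\bibitem{Th} L.~E.~Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\end{thebibliography}

\end{document}
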